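# The Weierstrass semigroup at the rational points of the Ree curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Weierstrass semigroup at the $\mathbb F_q$-rational points of the Ree curve for every $q=3^{2s+1}$, $s\ge1$. It was previously known only for $q=27$, by computer. Membership is decided by linear inequalities in mixed-radix coordinates and by the sizes of two Jordan blocks in characteristic $3$. The proof constructs a function for each non-gap. As consequences, the known embedding of the Ree curve in $\mathbb P^{13}$ is given by a complete linear series, and we obtain the semigroup at infinity of Skabelund's cover.

## 1. Introduction

Throughout,
$$s\ge1,\qquad r=3^s,\qquad Q=3r,\qquad q=3r^2 .$$
The Ree curve $\mathcal R/\mathbb F_q$ is the smooth projective model of
$$y^q-y=x^{r}(x^q-x),\qquad z^q-z=x^{r}(y^q-y).$$
We use the following standard facts [P, HP]:

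- The genus is $g=\frac32r(q-1)(q+r+1)$.
- The function $x$ has a single pole $P_\infty$, of order $q^2$, and is unramified elsewhere.
- The Ree group ${}^2G_2(q)$ acts transitively on the $q^3+1$ rational points.

So all rational points have the same Weierstrass semigroup $H=H(P_\infty)$.

### Previous results

For the other two Deligne–Lusztig curves, the Hermitian and Suzuki curves, the semigroup at a rational point has two and four generators respectively. Bartoli, Montanucci and Zini [BMZ] determined the semigroup at all other points of the Suzuki curve.

For the Ree curve, $H$ has been unknown since Pedersen [P] described the function field in 1992. Put $m=(q+1)(q+Q+1)$.

- Pedersen gave fourteen functions in $L(mP_\infty)$ with distinct pole orders.
- Eid and Duursma [ED] proved that they embed $\mathcal R$ in $\mathbb P^{13}$. They computed $H$ for $q=27$, where it has 132 generators.
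- Skabelund [S1] found the order sequence of this embedding. He recorded as open, for $s\ge2$, whether the fourteen functions span $L(mP_\infty)$.
- Tafazolian's recent characterization of the Ree curve [T] includes a proof that the first non-gap is $q^2$, and restricts the elements of $L(mP_\infty)$.

To my knowledge, $H$ was not known for any $s\geq2$.

### The result

For $\mathbf a=(a_0,\dots,a_4)\in\mathbb Z^5$ put
$$N(\mathbf a)=a_0+a_1r+a_2q+a_3qr+a_4q^2,$$
$$d_0=a_0,\quad d_1=a_1-3a_0,\quad d_2=3a_2-2a_1,\quad d_3=2a_3-3a_2,\quad d_4=3a_4-a_3 .$$
Call $\mathbf a$ *reduced* if
$$0\le d_0<r,\qquad 0\le d_1<Q,\qquad 0\le d_2<Q,\qquad -Q\le d_3<Q .$$
These conditions confine $a_0,a_1,a_2,a_3$ in turn to intervals of $r,Q,r,Q$ consecutive integers. Hence every integer equals $N(\mathbf a)$ for exactly one reduced $\mathbf a$.

For integers $\alpha,\beta\ge0$, let $\lambda_0(\alpha,\beta)\ge\lambda_1(\alpha,\beta)\ge\cdots$ be the sizes of the Jordan blocks of multiplication by $\phi+\psi$ on $\mathbb F_3[\phi,\psi]/(\phi^\alpha,\psi^\beta)$, followed by zeros.

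**Theorem 1.** *Let $N=N(\mathbf a)$ with $\mathbf a$ reduced.*

*(a) If $d_3\ge0$, then $N\in H$ if and only if $d_4\ge0$.*

*(b) If $d_3<0$, then $N\notin H$ when $d_4\le0$, and $N\in H$ when $d_4\ge Q+2$.*

*(c) Suppose $d_3<0$ and $1\le d_4\le Q+1$. Put $k=d_4-2$ if $d_4\ge d_1+2$, and $k=d_4-1$ otherwise. Put*
$$h=\min(k,d_1),\quad \alpha=Q-|k-d_1|,\quad l=\Big\lfloor\frac{d_2}2\Big\rfloor,\quad \beta=\frac{Q+(-1)^{d_2}}2,\quad \gamma=\frac{d_2-d_3}2 .$$
*Then $N\in H$ if and only if*
$$3d_0+1\ \ge\ \lambda_h\big(\alpha,\ \lambda_l(\beta,\gamma)\big).$$

The parameters in (c) are integers satisfying
$$0\le k<Q,\qquad 0\le h<\alpha\le Q,\qquad 0\le l<\min(\beta,\gamma),\qquad \gamma<Q.\tag{1}$$

The numbers $\lambda_h$ have a closed form due to Iima and Iwamatsu ([II]; see [GPX, §4]), which our proofs do not use. For $0\le\kappa\le\alpha\le\beta$ put
$$D_\kappa=\prod_{j=0}^{\kappa-1}\binom{\alpha+\beta-2\kappa+j}{\beta-\kappa}\Big/\binom{\beta-\kappa+j}{\beta-\kappa}.$$
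For $h<\alpha$ one has $\lambda_h(\alpha,\beta)=\alpha+\beta-\kappa_--\kappa_+$, where $\kappa_-\le h<\kappa_+$ are the nearest indices with $3\nmid D_\kappa$.

**Corollary 2.**

*(i) Every non-gap $N\le rq^2/2$ falls under Theorem 1(a). In particular $\dim L(mP_\infty)=14$, so the embedding of [ED] is given by a complete linear series for all $s\ge1$.*

*(ii) Let $e=q-Q+1$. On Skabelund's cover [S2] of $\mathcal R$, defined by $t^e=x^q-x$, the semigroup at the point over $P_\infty$ is $\{eN+jq^3: N\in H,\ 0\le j<e\}$.*

The proof constructs, for each $N\in H$, a function $f_N$ with pole divisor $NP_\infty$. This gives bases of all spaces $L(nP_\infty)$, and the basis $\{f_N\,dx: N\in H,\ N\le 2g-2\}$ of the regular differentials. Non-rational points are not treated here.

### Method

In outline, the proof resembles that of [BMZ]. Frobenius relations give building blocks whose monomials have pole orders in mixed-radix form, subject to linear inequalities. A second family of non-gaps is obtained by division. A comparison with the genus then shows that nothing is missing.

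For the Ree curve the second family requires deep cancellation. We obtain it from syzygies of Frobenius powers on a quadric. As in Han and Monsky [HM], these are governed by Jordan partitions. We transfer them to the curve by a trace map, as in the theory of Frobenius splitting [BK].

The formulas of Section 3 were suggested by the special isogeny of $G_2$ and by Lusztig's parametrization of unipotent groups [Lu]. The inequalities $d_j\ge0$ occur in Littelmann's string cone for $G_2$ [Li]. No result from these theories is assumed.

## 2. Frobenius relations

Write $\rho=-v_{P_\infty}$, with $\rho(0)=-\infty$. Following Pedersen, put $w_1=x^{Q+1}-y^Q$ and $w_2=xy^Q-z^Q$. Define
$$\begin{aligned}
w_3&=y^3-x^2w_1-xw_2, & w_6&=z^3-xw_1^2+w_1w_2, & w_8&=w_2^2-w_1w_3-xw_6,\\
w_4&=y^2-xz, & w_7&=yz-xw_1+w_2, & w&=yz-xw_1-w_2,\\
p&=xw_2-w_3, & u&=x^r .
\end{aligned}\tag{2}$$
All these functions are regular outside $P_\infty$. On $\mathcal R$ we have
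$$w_1^r=xu-y,\qquad w_2^r=yu-z,\qquad w_3^r=zu-w_1,\qquad w_6^r=w_4u+w,\tag{3}$$
$$w_8^r=w_7u+z^2-yw_1,\qquad w_7^Q=pu^3+xw_1^2+w_1w_2-z^3.\tag{4}$$
The first two identities restate the equations of the curve. The others follow by substituting these two, together with $y^Q=xu^3-w_1$ and $z^Q=x^2u^3-xw_1-w_2$, into the $r$-th or $Q$-th powers of (2).

The equations of the curve give $\rho(y)=q^2+qr$ and $\rho(z)=q^2+2qr$. In (3) and (4), the term containing $u$ dominates each time we use it below. We obtain successively
$$\begin{gathered}
\rho(w_j)=q^2+3qr+(j-1)q\quad(j=1,2,3),\qquad \rho(p)=2q^2+3qr+q,\\
\rho(w_7)=q^2+2qr+q+r,\qquad \rho(w_8)=q^2+3qr+2q+3r+1 .
\end{gathered}\tag{5}$$

## 3. A polynomial model and its trace

Let $B=\mathbb F_q[X,W_1,W_2,W_3,W_6]$ be a polynomial ring, and put
$$T=W_2^2-W_1W_3-XW_6 .$$
We call $X,W_1,W_2,W_3,W_6,T$ the *six generators*. Let $B_n$ be the span of the products of at most $n$ of them. Thus $T$ counts as one factor, although its ordinary degree is $2$.

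From now on $x,y,z,w_1,w_2$ denote the following elements of $B$:
$$x=X^3,\quad w_1=W_1^3,\quad w_2=W_2^3,\quad y=X^2W_1+XW_2+W_3,\quad z=XW_1^2-W_1W_2+W_6 .$$
Since $B=\mathbb F_q[X,W_1,W_2,y,z]$, the subring $A=\mathbb F_q[x,y,z,w_1,w_2]$ is a polynomial ring. Moreover $B$ is free over $A$, with basis $X^{i}W_1^{j}W_2^{k}$ for $0\le i,j,k\le2$. Let
$$\operatorname{Tr}:B\to A$$
be the $A$-linear map taking the coefficient of $X^2W_1^2W_2^2$.

Sending $x,y,z,w_1,w_2$ to the functions with the same names evaluates each $f\in A$ as a function on $\mathcal R$, regular outside $P_\infty$. We write $\rho(f)$ for its pole order.

We read (2) as definitions in $A$. Expanding in $B$ gives $w_3=W_3^3$, $w_6=W_6^3$, $w_8=T^3$, and
$$w_4=X^2T-XW_2W_3+W_3^2,\qquad w=W_1(W_2W_3-XT)-W_2T+W_3W_6 .\tag{6}$$

### Laurent coordinates

Map $B$ to $\mathbb F_q[\xi_0^{\pm1},\dots,\xi_4^{\pm1}]$ by
$$\begin{aligned}
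X&=\xi_4, & W_3&=\xi_2\xi_4(\xi_2\xi_3+\xi_1\xi_2+\xi_0\xi_1),\\
W_2&=\xi_2\xi_3\xi_4+W_3/\xi_4, & W_1&=\xi_3\xi_4-\xi_2\xi_3+W_3/\xi_4^2,\\
W_6&=-\xi_0\xi_1\xi_2^2\xi_3\xi_4\,(\xi_0^{-1}+\xi_2^{-1}+\xi_4^{-1}).
\end{aligned}\tag{7}$$
Then $T=\xi_0\xi_1\xi_2^2\xi_3\xi_4$. Put
$$(\eta_0,\dots,\eta_4)=(\xi_0^3,\ \xi_1,\ \xi_2^3,\ \xi_3,\ \xi_4^3).$$
Using (6) and the identities $p=(XW_2-W_3)^3$ and $xw_7=-p-yw_4$, we find $w_4=-\eta_2\eta_3\eta_4(\eta_1+\eta_3)$ and
$$x=\eta_4,\quad y=\eta_3\eta_4,\quad p=\eta_2\eta_3^3\eta_4^2,\quad w_7=\eta_1\eta_2\eta_3^2\eta_4,\quad w_8=\eta_0\eta_1^3\eta_2^2\eta_3^3\eta_4 .\tag{8}$$
The system (8) can be solved for the $\eta_j$. So the image of $B$ has transcendence degree $5$, and (7) is an embedding.

Since $z=(y^2-w_4)/x$ and $w_1,w_2$ are cubes, we have $A\subset\mathbb F_q[\eta^{\pm1}]$. Hence
$$\mathbb F_q[\eta^{\pm1}]=A[1/(xypw_7w_8)].$$
Evaluation on $\mathcal R$ extends to this ring. By (5) and (8),
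$$\rho(\eta^{\mathbf a})=N(\mathbf a),\qquad\text{where }\eta^{\mathbf a}=\eta_0^{a_0}\cdots\eta_4^{a_4}.\tag{9}$$

The fraction field of $A$ is $K=\mathbb F_q(\eta)$. That of $B$ is $L=\mathbb F_q(\xi)$, since both have degree $27$ over $K$. Let $\pi:L\to K$ be the $K$-linear map that fixes the monomials $\eta^{\mathbf a}$ and kills all other Laurent monomials in $\xi$.

**Lemma 3.** *For all $f\in B$, $\operatorname{Tr}(f)=\pi(T^{-2}f)$.*

*Proof.* Extend $\operatorname{Tr}$ $K$-linearly to $L$. If $\theta_1,\theta_2,\theta_3$ is a $3$-basis of $L/K$, then $f\,d\theta_1\wedge d\theta_2\wedge d\theta_3\in\Omega^3_{L/K}$ is exact if and only if the coefficient of $(\theta_1\theta_2\theta_3)^2$ in $f$ is zero. We apply this to $(X,W_1,W_2)$ and to $(\xi_4,\xi_2,\xi_0)$.

We have $W_1-W_2/X=\xi_3(\xi_2+\xi_4)$ and $\partial W_2/\partial\xi_0=\xi_1\xi_2$. Therefore
$$dX\wedge dW_1\wedge dW_2=\xi_1\xi_2\xi_3\,d\xi_4\wedge d\xi_2\wedge d\xi_0=T\,\frac{d\xi_4}{\xi_4}\wedge\frac{d\xi_2}{\xi_2}\wedge\frac{d\xi_0}{\xi_0}.$$
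So $\operatorname{Tr}(f)=0$ if and only if $\pi(Tf)=0$. As $T^3\in K$, the two functionals in the lemma have the same kernel, and are proportional.

Finally, $T=W_2^2-X^2W_1^2-yW_1-zX$. This gives $\operatorname{Tr}(T^2)=-2=1=\pi(1)$. ∎

**Lemma 4.** *If $f\in B$ and $\deg_{\xi_4}f\le n$, then $f\in B_n$, and hence $\deg_{\xi_3}f\le n$.*

*Proof.* Each of the six generators has $\xi_4$-degree $1$ and $\xi_3$-degree at most $1$. Their leading parts in $\xi_4$ are
$$\xi_4,\quad \xi_3\xi_4,\quad \xi_2\xi_3\xi_4,\quad W_3,\quad -T(\xi_0^{-1}+\xi_2^{-1}),\quad T.$$
These six elements generate $L$, so their ideal of relations is a prime of height one. It contains the irreducible quadric $W_2^2-W_1W_3-XW_6$, and is therefore generated by it.

Suppose $f$ is written as a polynomial of degree $n'>n$ in the six generators. Its top-degree form is then a relation among the leading parts, hence a multiple of the quadric. Replacing the quadric by $T$ lowers $n'$. ∎

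### The first family of non-gaps

**Lemma 5.** *Let $\mathbf a\in\mathbb Z^5$, not necessarily reduced, have all $d_j\ge0$. Put $\gamma=(d_2-d_3)/2$ and*
$$M_{\mathbf a}=T^{3d_0}W_6^{d_1}X^{d_4}\cdot\begin{cases}W_2^{d_2}W_1^{-\gamma}&\text{if }\gamma\le0,\\ W_2^{d_3}W_3^{\gamma}&\text{if }\gamma\ge0.\end{cases}$$
*Then $\rho(\operatorname{Tr}(T^2M_{\mathbf a}))=N(\mathbf a)$. In particular $N(\mathbf a)\in H$.*

*Proof.* Give $\xi_0,\dots,\xi_4$ the sizes $\frac13,\ r,\ \frac q3,\ qr,\ \frac{q^2}3$, extended additively to monomials. Then $\eta^{\mathbf a}$ has size $N(\mathbf a)$. Each of the six generators has a unique term of largest size, namely
$$\xi_4,\quad \xi_3\xi_4,\quad \xi_2\xi_3\xi_4,\quad \xi_2^2\xi_3\xi_4,\quad -\xi_1\xi_2^2\xi_3\xi_4,\quad \xi_0\xi_1\xi_2^2\xi_3\xi_4 .$$
Multiplying, the unique largest term of $M_{\mathbf a}$ is $\pm\eta^{\mathbf a}$. It survives in $\pi(M_{\mathbf a})=\operatorname{Tr}(T^2M_{\mathbf a})$. Now apply (9). ∎

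### An upper bound for pole orders

Define a grading $\sigma$, called *weight*, by $\sigma(\xi_0)=\sigma(\xi_2)=\sigma(\xi_4)=q/3$ and $\sigma(\xi_1)=\sigma(\xi_3)=r$. The six generators are $\sigma$-homogeneous:

| | $X$ | $W_1$ | $W_2$ | $W_3$ | $W_6$ | $T$ |
|---|---|---|---|---|---|---|
| $\sigma$ | $q/3$ | $q/3+r$ | $2q/3+r$ | $q+r$ | $q+2r$ | $4q/3+2r$ |

Comparing coefficients gives
$$N(\mathbf a)=\sigma(\eta^{\mathbf a})+(q-1)(qa_4+ra_3-a_0).\tag{10}$$

**Lemma 6.** *If $\Phi\in B_{3n+4}$ is $\sigma$-homogeneous, then*
$$\rho(\operatorname{Tr}\Phi)\le\sigma(T^{-2}\Phi)+(q-1)\big(qn+r\min\{3n,\ \deg_{\xi_3}\Phi-2\}\big).$$

*Proof.* By Lemma 3, every monomial $\eta^{\mathbf a}$ of $\operatorname{Tr}\Phi$ occurs in $T^{-2}\Phi$. No generator involves a negative power of $\xi_0$. Hence
$$3a_0\ge-2,\qquad 3a_4\le3n+2,\qquad a_3\le\deg_{\xi_3}\Phi-2.$$
So $a_0\ge0$ and $a_4\le n$. Lemma 4, applied to $\operatorname{Tr}\Phi\in B$, now gives $a_3\le3n$. Conclude by (9) and (10). ∎

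## 4. Jordan partitions

Put $\omega=\phi+\psi$ and $V(\alpha,\beta)=\mathbb F_3[\phi,\psi]/(\phi^\alpha,\psi^\beta)$. The following facts are standard; we include their proofs.

**Lemma 7.** *Let $\lambda=\lambda_h(\alpha,\beta)$.*

*(a) There is a form $P$ of degree $h$ with $P\equiv\phi^h\pmod\omega$ and $\omega^{\lambda}P\in(\phi^\alpha,\psi^\beta)$.*

*(b) If $h<\alpha\le Q$ and $\beta\le Q$, then $\lambda+\lambda_{\alpha-1-h}(\alpha,Q-\beta)=Q$.*

*(c) If $h<\min(\alpha,\beta)$, then $\lambda\ge\max(\alpha,\beta)-h$.*

*Proof.* (a) If $h\ge\alpha$, take $P=\phi^h$. If $h\ge\beta$, take $P=(-\psi)^h$.

Otherwise, decompose the graded $\mathbb F_3[\omega]$-module $V=V(\alpha,\beta)$ into graded cyclic summands. Since $V/\omega V=\mathbb F_3[\phi]/(\phi^{\min(\alpha,\beta)})$, there is one generator $P_j$ in each degree $j<\min(\alpha,\beta)$. We may scale it so that $P_j\equiv\phi^j \pmod\omega$.

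The component of $\phi P_j$ in the next summand is $P_{j+1}$. So any power of $\omega$ that kills $P_j$ also kills $P_{j+1}$. Thus $P_j$ generates a block of size $\lambda_j(\alpha,\beta)$, and we take $P=P_h$.

(b) Since $Q$ is a power of $3$, we have $V(\alpha,Q)=\mathbb F_3[\phi,\omega]/(\phi^\alpha,\omega^Q)$. This is free of rank $\alpha$ over $\mathbb F_3[\omega]/(\omega^Q)$. Its submodule $\psi^\beta V(\alpha,Q)$ is isomorphic to $V(\alpha,Q-\beta)$, with quotient $V(\alpha,\beta)$. Apply the elementary divisor theorem.

(c) If $\lambda+h<\beta$, then $\phi^\alpha$ divides $\omega^\lambda P$, and hence $P$. This is impossible because $h<\alpha$. Likewise $\lambda+h\ge\alpha$. ∎

## 5. The second family of non-gaps

**Proposition 8.** *In the situation of Theorem 1(c), if $3d_0+1\ge\lambda_h(\alpha,\lambda_l(\beta,\gamma))$, then $N\in H$.*

The proof occupies this section. Put $i=3d_0+1$, so that $1\le i\le Q-2$. Put $U_j=W_j^Q=w_j^r\in A$ for $j=1,2,3,6$, and recall that $u=X^Q$. There are two cases:

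- **Case I:** $d_4\ge d_1+2$. Here $k=d_4-2$ and $h=d_1$.
- **Case II:** $d_4\le d_1+1$. Here $k=h=d_4-1$.

### Step 1. Negligible terms

Let $n=a_4+r$ and
$$M=T^{3d_0}W_6^{d_1}X^{d_4}W_2^{d_2}W_1^{Q-\gamma}.$$
This is the monomial of Lemma 5 for the vector $\mathbf a+(0,0,0,Q,r)$. It is a product of $3n$ generators. By Lemma 5 and (10),
$$N^*:=\rho(\operatorname{Tr}(T^2M))=N+\rho(U_1)=\sigma(M)+(q-1)\big(qn+r(3n-d_4)-d_0\big).$$

Call $\Phi\in B$ *negligible* if $\rho(\operatorname{Tr}\Phi)<N^*$. Write $\doteq$ for congruence modulo the ideal of $B$ generated by the elements of $A$ that vanish on $\mathcal R$. Since $\operatorname{Tr}$ is $A$-linear, congruent elements have traces that agree on $\mathcal R$.

It suffices to find $F\in B$ with
$$U_1F\doteq T^2M+\text{negligible terms}.\tag{11}$$
Indeed, taking traces then gives $\rho(U_1)+\rho(\operatorname{Tr}F)=N^*$, so $\rho(\operatorname{Tr}F)=N$.

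Say that $\Phi$ has *shift* $\delta$ if it is $\sigma$-homogeneous of weight $\sigma(T^2M)+\delta r(q-1)$. Such a $\Phi$ is negligible in each of the following situations:

- **(N1)** $\Phi\in B_{3n+1}$ and $\delta\le1$.
- **(N2)** $\Phi\in B_{3n+4}$ and $\delta+\deg_{\xi_3}\Phi\le3n+1-d_4$.

For (N1), apply Lemma 6 with $n-1$ in place of $n$. Since $rd_4\le q+r$, it gives
$$\frac{\rho(\operatorname{Tr}\Phi)-N^*}{q-1}\le\delta r-q-3r+rd_4+d_0\le d_0-r<0.$$
For (N2), Lemma 6 bounds the same quotient by
$$r(\delta+\deg_{\xi_3}\Phi-2-3n+d_4)+d_0\le d_0-r<0.$$

### Step 2. A multiple of $T^i$ in an ideal of Frobenius powers

Put $S=W_2^2-W_1W_3=T+XW_6$ and $\mu=\lambda_l(\beta,\gamma)$. Apply Lemma 7(a) with $(\phi,\psi)=(W_2^2,-W_1W_3)$, and then with $(\phi,\psi)=(-XW_6,S)$. After adjusting a sign, we obtain:

- a form $P_1$ of degree $l$ in $W_2^2$ and $S$, whose $S$-free term is $W_2^{2l}$, with $S^\mu P_1\in(W_2^{2\beta},(W_1W_3)^\gamma)$;
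- a form $P_2$ of degree $h$ in $XW_6$ and $T$, whose $T$-free term is $(XW_6)^h$, with $T^iP_2\in((XW_6)^\alpha,S^\mu)$.

The second statement uses the hypothesis $i\ge\lambda_h(\alpha,\mu)$.

Put $P=W_2^{d_2-2l}P_1P_2$. Since $d_2-2l+2\beta\ge Q$, we have
$$T^iP\in\big((XW_6)^\alpha,\ (W_1W_3)^\gamma,\ W_2^Q\big).$$
Define
$$G=T^iX^{k-h}W_6^{d_1-h}W_1^{Q-\gamma}P.$$
As $|k-d_1|=Q-\alpha$, we get
$$G\in(u,U_1,U_2)\ \text{ in Case I},\qquad G\in(U_6,U_1,U_2)\ \text{ in Case II}.$$

We claim that
$$TX^{d_4-k}G=T^2M+\text{negligible terms}.\tag{12}$$
Expand $P$ as a polynomial in $W_2$, $XW_6$ and $T$. Its term $(XW_6)^hW_2^{d_2}$ contributes $T^2M$. Every other contribution is a scalar multiple of
$$T^2M\,(XW_6/W_2^2)^\kappa\,(T/W_2^2)^\nu,$$
where either $\nu\ge1$, or $\nu=0$ and $\kappa\ge1$. This is a product of $3n+2-\nu$ generators, and it has shift $0$.

If $\nu\ge1$, then (N1) applies. If $\nu=0$, the product has $d_4+\kappa$ factors $X$, and $X$ does not involve $\xi_3$. So its $\xi_3$-degree is at most $3n+1-d_4$, and (N2) applies. This proves (12).

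### Step 3. A companion of $G$

Call an element of $B$ *homogeneous* if it is homogeneous for three gradings: the ordinary degree, the weight $\sigma$, and $\varepsilon=\deg_X-\deg_{W_6}$. The six generators and $G$ are homogeneous. The ordinary degree of $G$ is $D+i$, where
$$D=3n-1\ \text{ in Case I},\qquad D=3n\ \text{ in Case II}.$$

For $c_0,c_1,c_2,c_3\in B$ put
$$G_1=c_1u+c_2U_1+c_3U_2,\qquad G_2=c_0U_1-c_1U_2-c_3U_6 .\tag{13}$$

**Claim.** *We can choose the $c_j$ so that $T^i$ divides both $G_1$ and $G_2$, with $G_1=G$ in Case I and $G_2=G$ in Case II.*

Let $J=(T^i,U_1)$. The ideals $J+(u)$ and $J+(U_6)$ have height $3$, so $u$ and $U_6$ are non-zero-divisors modulo $J$. Since $T^Q=U_2^2-U_1U_3-uU_6$, we have $U_2^2\equiv uU_6\pmod J$. Therefore, modulo $J$,
$$u(c_1U_2+c_3U_6)\equiv U_2(c_1u+c_3U_2),\qquad U_6(c_1u+c_3U_2)\equiv U_2(c_1U_2+c_3U_6).$$
So $c_1u+c_3U_2\in J$ if and only if $c_1U_2+c_3U_6\in J$. Step 2 supplies three of the $c_j$, and this equivalence supplies the fourth. The claim follows.

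Taking homogeneous components, we may assume that the three summands of $G_1$ are homogeneous of the same degrees, and likewise for $G_2$. Then $G_1$ and $G_2$ are $T^i$ times forms of degree $D-i$. Hence
$$G_1,G_2\in B_D,\qquad c_j\in B_{D+i-Q}\subset B_{D-2}.\tag{14}$$
From $\sigma(u)=qr$ and $\sigma(U_2)=2qr+q$ we also get
$$\sigma(G_2)=\sigma(G_1)+qr+q,\qquad \sigma(c_1)=\sigma(G_1)-qr,\qquad \sigma(c_3)=\sigma(G_1)-2qr-q .\tag{15}$$
Zero elements are assigned whichever degree is required.

### Step 4. Division by $U_1$ on the curve

For arbitrary $c_0,\dots,c_3$, with $G_1,G_2$ as in (13), put
$$F_1=c_1+xc_2+yc_3,\qquad F_2=c_0+yc_2+zc_3.$$
By (3), $U_1\doteq xu-y$, $U_2\doteq yu-z$ and $U_6\doteq w_4u+w$. Substitution gives
$$U_1F_1\doteq xG_1-yc_1-w_4c_3,\qquad U_1F_2\doteq G_2+yG_1-zc_1+wc_3 .\tag{16}$$

**Case I.** Take $F=(XW_2-W_3)F_2-(W_1W_2+W_6)F_1$. Expanding (16) with (6) gives
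$$\begin{aligned}U_1F\doteq{}& X^2TG_1-W_3^2G_1+(XW_2-W_3)G_2\\&-(XW_1T+W_3W_6)\,c_1+T(W_2W_3-XT)\,c_3 .\end{aligned}$$
The first term is the left side of (12). By (14), the other four lie in $B_{D+2}=B_{3n+1}$. By (15), their shifts are $0,1,-1,-2$. They are negligible by (N1), and (11) holds.

**Case II.** Take $F=T(XF_2-W_1F_1)$. Now (16) and (6) give
$$\begin{aligned}U_1F\doteq{}& TXG_2+TX(XW_2+W_3)\,G_1\\&-T(XW_1W_2+XW_6-W_1W_3)\,c_1+T(W_1W_3^2+XW_3W_6-XW_2T)\,c_3 .\end{aligned}\tag{17}$$
The first term is the left side of (12). By (15), the four terms have shifts $0,-1,-2,-3$.

We have $\varepsilon(G_2)=\alpha-Q$, so $\varepsilon(c_3)=\varepsilon(G_1)=\alpha$. Hence $X^\alpha$ divides $c_3$ and $G_1/T^i$. Since $\alpha\ge h+1=d_4$, it follows that
$$\deg_{\xi_3}G_1\le3n-d_4,\qquad \deg_{\xi_3}c_3\le3n-2-d_4 .$$
Thus the second and fourth terms of (17) lie in $B_{3n+4}$ and have $\xi_3$-degree at most $3n+2-d_4$. They are negligible by (N2).

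If $i\le Q-5$, then $c_1\in B_{3n-5}$. The third term is then negligible by (N1), and (11) holds.

### Step 5. Case II with $i=Q-2$

This is the only remaining case, because $i\equiv1\pmod3$. Here $c_1$ has ordinary degree $3n-2$. The element $T(XW_6-W_1W_3)c_1$ is still negligible by (N1). So
$$U_1F\doteq T^2M-TXW_1W_2\,c_1+\text{negligible terms}.\tag{18}$$
We remove the middle term by applying (17) once more.

From (13),
$$T^Qc_1+U_2G_2+U_6G_1\in(U_1).$$
The left side is divisible by $T^{Q-2}$, and $T$ is coprime to $U_1$. Dividing by $T^{Q-2}$ gives $T^2c_1\in(U_1,U_2,U_6)$.

This ideal is generated by cubes, so it is stable under the partial derivatives of $B=\mathbb F_q[X,W_1,W_2,W_3,W_6]$. It therefore contains
$$G_2':=-\frac{\partial^2(T^2c_1)}{\partial W_2\,\partial W_3}=W_1W_2\,c_1+Tc',$$
where $c'$ is homogeneous of ordinary degree $3n-2$. The element $G_2'$ is homogeneous of ordinary degree $3n$, and $\varepsilon(G_2')=\alpha-Q$.

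Write $G_2'=c_0'U_1-c_1'U_2-c_3'U_6$ homogeneously, and put $c_2'=0$. Define $G_1'$ and $F'$ from the $c'_j$ as in Case II. Then (17) holds for the primed data, and its four terms have shifts $-2,-3,-4,-5$.

As before, $G_1'\in B_{3n}$, and $X^\alpha$ divides $G_1'$ and $c_3'$. Also $c_j'\in B_{3n-Q}\subset B_{3n-5}$. So the last three terms are negligible by the arguments of Step 4. The first term is $TXW_1W_2c_1+T^2Xc'$, and $T^2Xc'$ is negligible by (N1). Hence
$$U_1F'\doteq TXW_1W_2\,c_1+\text{negligible terms}.$$
Adding this to (18) shows that $F+F'$ satisfies (11). This proves Proposition 8. ∎

**Example.** Let $q=27$ and $N=1866$. Then $\mathbf a=(0,1,3,4,2)$ and $(d_0,\dots,d_4)=(0,1,7,-1,2)$. We have $\lambda_3(4,4)=1$ and $\lambda_1(9,1)=0$, so $1866\in H$. Step 2 gives $G=TW_1^5W_2(W_2^8-W_1^4W_3^4)$, and Step 4 gives the function $w_1^2+w_3w_4$. Its two summands have pole order $1944$, and their sum has pole order $1866$.

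## 6. Proof of Theorem 1

Let $\Sigma$ be the set of integers that the theorem declares to be non-gaps.

**First, $\Sigma\subseteq H$.** In part (a) this is Lemma 5, and in part (c) it is Proposition 8. In part (b), let $d_3<0$ and $d_4\ge Q+2$. We change $\mathbf a$ without changing $N(\mathbf a)$.

- If $d_4\ge Q+3$, add $(0,0,0,Q,-1)$. This replaces $(d_3,d_4)$ by $(d_3+2Q,\ d_4-Q-3)$.
- If $d_4=Q+2$, add $(0,0,r,Q-1,-1)$. This replaces $(d_2,d_3,d_4)$ by $(d_2+Q,\ d_3+Q-2,\ 0)$. Here $d_3\equiv d_4\equiv2\pmod3$, so $d_3\ge2-Q$.

In both cases all $d_j$ become non-negative, and Lemma 5 applies.

**Second, for every integer $N$, at least one of $N$ and $N'=2g-1-N$ lies in $\Sigma$.** The genus formula gives
$$2g-1=3rq^2+q^2-q-3r-1=N(\mathbf b),\qquad \mathbf b=(r-1,\ 6r-4,\ 5r-3,\ 9r-5,\ 3r-2).$$
The $d$-coordinates of $\mathbf b$ are $(r-1,Q-1,Q-1,Q-1,-1)$. So the reduced vector of $N'$ is $\mathbf b-\mathbf a$ if $d_3\ge0$, and $\mathbf b-\mathbf a-(0,0,0,Q,-1)$ if $d_3<0$. Its $d$-coordinates are
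$$d_0'=r-1-d_0,\qquad d_1'=Q-1-d_1,\qquad d_2'=Q-1-d_2,$$
$$(d_3',d_4')=\begin{cases}(Q-1-d_3,\ -1-d_4)&\text{if }d_3\ge0,\\(-Q-1-d_3,\ Q+2-d_4)&\text{if }d_3<0.\end{cases}$$
The assertion is now clear in the situations (a) and (b).

In situation (c), the map $N\mapsto N'$ exchanges Cases I and II, and
$$k'=Q-1-k,\quad \alpha'=\alpha,\quad h'=\alpha-1-h,\quad \beta'=\beta,\quad l'=\beta-1-l,\quad \gamma'=Q-\gamma .$$
Let $\Lambda=\lambda_h(\alpha,\lambda_l(\beta,\gamma))$, and let $\Lambda'$ be the corresponding number for $N'$. By (1) we may apply Lemma 7(b) twice. It gives first $\lambda_{l'}(\beta,\gamma')=Q-\lambda_l(\beta,\gamma)$, and then $\Lambda'=Q-\Lambda$.

Also $(3d_0+1)+(3d_0'+1)=Q-1$. Hence $3d_0+1<\Lambda$ implies $3d_0'+1\ge\Lambda'$, as required.

**Conclusion.** The divisor of $dx$ is $(2g-2)P_\infty$. If $f$ had pole divisor $(2g-1)P_\infty$, then $f\,dx$ would have a single simple pole, contradicting the residue theorem. So $2g-1\notin H$.

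If $N\in H\setminus\Sigma$, then $2g-1-N\in\Sigma\subseteq H$, and so $2g-1\in H$. This is impossible. Therefore $H=\Sigma$. ∎

## 7. Proof of Corollary 2

(i) Let $N\in H$ have $d_3<0$. We show that $N>rq^2/2$.

The reduced vector has $a_0,a_1,a_2\ge0$ and $a_3>-Q/2$, so $N>(a_4-\frac12)q^2$. Since $r$ is odd, it suffices to prove $3a_4\ge Q/2$. With $\gamma=(d_2-d_3)/2$ we have
$$3a_4=3d_0+d_1+d_4+(d_2-\gamma),\qquad d_2-\gamma\ge-Q/2 .$$
This settles the case $d_4\ge Q+2$.

In situation (c), put $i=3d_0+1$ and $\mu=\lambda_l(\beta,\gamma)$. Since $d_4\ge k+1$,
$$3a_4\ge i+k+d_1+d_2-\gamma.$$
We use (1) and Lemma 7(c).

- If $h<\mu$, then $i\ge\lambda_h(\alpha,\mu)\ge\alpha-h=Q-\max(k,d_1)$. Hence $3a_4\ge Q/2$.
- If $h\ge\mu$, then $k+d_1\ge2\mu\ge\beta+\gamma-2l$. Hence $3a_4\ge1+\beta>Q/2$.

This proves the first assertion.

Now $m<\frac32q^2\le rq^2/2$. So every non-gap up to $m$ comes from a vector with all $d_j\ge0$ and $a_4\le1$. These vectors are $\mathbf 0$ and the following thirteen:

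- $(0,0,0,a_3,1)$ with $0\le a_3\le3$;
- $(0,a_1,1,a_3,1)$ with $a_1\in\{0,1\}$ and $a_3\in\{2,3\}$;
- $(0,a_1,2,3,1)$ with $0\le a_1\le3$;
- $(1,3,2,3,1)$.

They are reduced, so their values are distinct, and the largest value is $m$. Hence $\dim L(mP_\infty)=14$.

(ii) The function $x^q-x$ has simple zeros on $\mathcal R$, and its pole order $q^3$ is prime to $e$. So the cover is totally ramified over $P_\infty$. Its ring of functions regular away from that point is $\bigoplus_{j=0}^{e-1}\mathcal O\,t^j$, where $\mathcal O$ is the corresponding ring of $\mathcal R$. The function $ft^j$ has pole order $e\rho(f)+jq^3$. Different values of $j$ give different residues modulo $e$, so no cancellation occurs between the summands. ∎
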